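\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Optimal Semiclassical Bounds for the Number of Eigenvalues Below an Arbitrary Energy Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract:} For elliptic semiclassical operators in $L^2(\R^d)$ with $C^{1,1}$ coefficients, we show that the number of eigenvalues below $E$ lies between the Weyl terms at the energies $E-Ch$ and $E+Ch$. There is no additive error and no condition on the dimension or on the critical points of the symbol. For coefficients of H\"older order $s\in(0,2)$ the shift is $Ch^{2s/(2+s)}$, and this is optimal for all $s$ and $d$. For Lipschitz coefficients we obtain the remainder $O(h^{1-d})$ when the $\xi$-gradient of the symbol does not vanish on the energy surface, and at every level for second order operators with $d\ge3$.

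\smallskip
\noindent{\bf Mathematics Subject Classification:} 35P20, 81Q20

\smallskip
\noindent{\bf Keywords:} Weyl law, critical energy, non-smooth coefficients, anti-Wick quantization\par}

\section{Introduction}

Let $A_h$ be a self-adjoint elliptic semiclassical differential operator in $L^2(\R^d)$ with principal symbol $a_0$, and fix
\[ E_0<E_1<\liminf_{|x|+|\xi|\to\infty}a_0(x,\xi). \tag{1.1} \]
For $E\le E_0$ one wants to compare $\cN(A_h,E)$, the rank of the spectral projector of $A_h$ on $(-\infty,E)$, with the phase space volume $c_E=\vol\{a_0<E\}$. For smooth coefficients and a regular value $E$ of $a_0$, the answer of B.~Helffer, D.~Robert \cite{HR} is
\[ \cN(A_h,E)=(2\pi h)^{-d}c_E+O(h^{1-d}). \tag{1.2} \]
Critical levels and non-smooth coefficients have been approached in several ways.

\smallskip
-- Oscillatory integrals. These give precise expansions for smooth symbols whose critical set has a prescribed structure (R.~Brummelhuis, T.~Paul, A.~Uribe \cite{BPU}, B.~Camus \cite{Ca}).

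\smallskip
-- Regularization and multiscale analysis (V.~Ivrii \cite{I1,I2}, M.~Bronstein, V.~Ivrii \cite{BI}). Sharp remainders are obtained when the first derivatives of the coefficients have a logarithmic modulus of continuity. Critical levels are allowed for Schr\"odinger operators, and for operators of higher order under conditions on the Hessian of $a_0$. On $\R^d$, S.~Mikkelsen proves (1.2) for $C^{1,\mu}$ coefficients, $\mu>0$, if $\nabla_\xi a_0\ne0$ on $\{a_0=E\}$; see \cite{M1}, which also reviews earlier results of this type. In \cite{M2} he proves (1.2) for $-h^2\Delta+V$ with $V\in C^{1,1/2}$, $d\ge3$. For Lipschitz $V$ he obtains the remainder $O(h^{2/3-d})$ and expects (1.2) to hold.

\smallskip
-- Approximate spectral projectors (V.~Tulovskii, M.~Shubin \cite{TS}, L.~H\"ormander \cite{Ho}). No condition on critical points is needed, and the remainder is bounded by $Ch^{-d}\vol\{|a_0-E|\le h^\mu\}$ for any $\mu<2/3$.

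\smallskip
-- Integrations by parts in the trace of the propagator. In this way L.~Zielinski reached every $\mu<1$, and then in \cite{Z1} the estimate
\[ |(2\pi h)^d\cN(A_h,E)-c_E|\le C_\e\Big(h+\sup_{|E'-E|\le h^{1-\e}}\vol\{|a_0-E'|\le h\}\Big) \tag{1.3} \]
for every $\e>0$. He assumes that the coefficients have H\"older continuous second derivatives, that $d\ge2$, and that the Hessian of $a_0$ has rank at least $2$ at the critical points of energy $E$. For $d\ge3$, (1.3) is stated in \cite{Z1} without the rank condition, the proof being deferred to the sequel \cite{Z2}.

\smallskip
Our purpose is to find the optimal form of (1.3), and the exact H\"older regularity that it requires.

For $0<s\le1$ let $\Lip^s$ be the space of bounded functions on $\R^d$ with $|f(x)-f(y)|\le C|x-y|^s$. For $1<s\le2$ let it consist of the bounded $f$ with $\nabla f\in\Lip^{s-1}$. Thus $\Lip^1=W^{1,\infty}$ and $\Lip^2=W^{2,\infty}$. Let $m_0\ge1$ and let $a_{\nu,\bar\nu}=\overline{a_{\bar\nu,\nu}}\in\Lip^s$, $|\nu|,|\bar\nu|\le m_0$, satisfy
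\[ \sum_{|\nu|=|\bar\nu|=m_0}a_{\nu,\bar\nu}(x)\xi^{\nu+\bar\nu}\ge c|\xi|^{2m_0},\qquad c>0. \]
By G\aa rding's inequality the form
\[ A_h[u]=\sum_{|\nu|,|\bar\nu|\le m_0}\big(a_{\nu,\bar\nu}(hD)^\nu u,(hD)^{\bar\nu}u\big),\qquad u\in H^{m_0}(\R^d), \tag{1.4} \]
is closed and semibounded. From now on $A_h$ is the associated operator, $a_0=\sum a_{\nu,\bar\nu}(x)\xi^{\nu+\bar\nu}$, and (1.1) is assumed. We set
\[ \eta=h^{2s/(2+s)},\qquad \Gamma=\{a_0\le E_1\}. \]
The set $\Gamma$ is compact.

\begin{thm}
Let $d\ge1$ and $0<s\le2$. There are $C,h_0>0$ such that
\[ c_{E-C\eta}\le(2\pi h)^d\,\cN(A_h,E)\le c_{E+C\eta} \tag{1.5} \]
for all $0<h\le h_0$ and $E\le E_0$. In particular, for coefficients in $W^{2,\infty}$,
\[ |(2\pi h)^d\cN(A_h,E)-c_E|\le\vol\{|a_0-E|\le Ch\}. \tag{1.6} \]
\end{thm}

Estimate (1.6) gives (1.3) with $Ch$ in place of $h^{1-\e}$ and without the term $h$, in all dimensions and with no rank condition. It also locates each eigenvalue. Put $e_k=\inf\{E:c_E\ge(2\pi h)^dk\}$. If $e_k+C\eta<E_0$, then by (1.5) the $k$-th eigenvalue of $A_h$ is within $C\eta$ of $e_k$.

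Away from the zeros of $\nabla_\xi a_0$, one derivative of the coefficients is enough for a sharp remainder.

\begin{thm}
Let $d\ge1$ and $s=1$. There are $C,h_0>0$ such that for $0<h\le h_0$ and $E\le E_0$,
\[ |(2\pi h)^d\cN(A_h,E)-c_E|\le Ch+C\int_\Gamma\frac{h^2\,dx\,d\xi}{h^2+|a_0-E|^2\big(|a_0-E|+|\nabla_\xi a_0|^2\big)}. \tag{1.7} \]
Consequently $(1.2)$ holds for Lipschitz coefficients in each of the following cases:

{\rm (a)} $\nabla_\xi a_0\ne0$ on $\{a_0=E\}$;

{\rm (b)} $m_0=1$ and $d\ge3$, uniformly in $E\le E_0$.
\end{thm}

\begin{thm}
Let $0<s<2$ and let $\omega(h)>0$ tend to $0$ as $h\to0$.

{\rm (a)} For every $d\ge1$ there is a fourth order operator $(1.4)$, with real coefficients in $\Lip^s$ and $\liminf a_0=1$, such that
\[ \vol\{|a_0-E|\le t\}\le Ct^{1/2}\qquad(|E|\le1/20,\ 0<t\le1/20), \tag{1.8} \]
while $\vol\{a_0<0\}-(2\pi h)^d\cN(A_h,0)\ge\omega(h)\eta^{1/2}$ along a sequence $h\to0$.

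{\rm (b)} If $d\ge2$ and $s<2/(d-1)$, there is $V\in\Lip^s$, equal to $1$ for $|x|\ge2$, such that $A_h=-h^2\Delta+V$ satisfies $\vol\{a_0<0\}-(2\pi h)^d\cN(A_h,0)\ge\omega(h)\eta^{d/2}$ along a sequence $h\to0$.
\end{thm}

By (a), for $s<2$ the shift in (1.5) cannot be replaced by any $o(\eta)$, even at a fixed energy. Moreover (1.3) fails for every $s<2$ and every $d$, since its right side is $O(h^{1/2})$ in this example. For $s=2$ the shift is optimal as well: for a harmonic well $(2\pi h)^{-d}c_E$ is a multiple of $(E/h)^d$, whereas $\cN$ is an integer.

\smallskip
{\it Remark.} Theorem 1.2(b) confirms the expectation of \cite{M2}; unbounded potentials are discussed at the end of Section 6. In Theorem 1.3(b) one has $h=o(\eta^{d/2})$. This answers negatively the question, raised in \cite{M2}, whether (1.2) could hold under integrability assumptions alone. For Schr\"odinger operators at an arbitrary level, the least $s$ ensuring (1.2) is therefore $2$ if $d=2$ (where $c_E$ is Lipschitz in $E$) and $1$ if $d=3$. For $d\ge4$ the threshold lies in $[2/(d-1),1]$ and we do not determine it.

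\smallskip
{\it Plan of the proof.} Section 2 reduces the problem to bounded operators and states the main estimate, which concerns anti-Wick operators. Section 3 proves a local Weyl formula by comparing the spectral projector, in Hilbert--Schmidt norm, with that of a first order model. No parametrix or Tauberian theorem is used, which is why the endpoint regularities are accessible. Section 4 treats anti-Wick operators locally. In Section 5 the local errors are absorbed by the volume gained in shifting the energy. The theorems are proved in Sections 6--7.

Several ingredients are known. Regularization and rescaling are used as in \cite{BI,I1,Z1}. Factoring the symbol so that a space variable becomes a time is standard for spectral cluster bounds \cite{KTZ,Sm}. Lemma 3.2 is a variant of the estimates for spectral subspaces in \cite{DK}, and Lemma 4.1(b) is an Agmon estimate. Commutator bounds for spectral projectors are deduced from the sharp Weyl law in \cite{CL,FM}; in Section 3 a bound of this kind is used to prove it.

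\section{Reduction to a regularized problem}

\subsection{Symbols and quantizations}

We write $v=(x,\xi)$, $\jp v=(1+|v|^2)^{1/2}$, and $B_r=B(0,r)\subset\R^{2d}$. A {\it weight} is a function $M>0$ with $M(v)\le C\jp{v-w}^NM(w)$. For $\delta\in\{1/2,1\}$ and $0<h\le1$, the class $S_\delta(M)$ is defined by
\[ |\p_x^\alpha\p_\xi^\beta b|\le C_{\alpha\beta}\,h^{-\delta|\alpha|-(1-\delta)|\beta|}M . \]
We write $b\in L_\delta(M)$ if $b,\nabla b\in S_\delta(M)$. For families of symbols, the bounds are understood to be uniform in all parameters. A {\it cut-off} is a function $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1$ and uniform bounds on each derivative.

Let $\Op=\Op_h$ be the Weyl quantization. The substitution $(x,\xi)=(h^\delta y,h^{1-\delta}\zeta)$ turns $S_\delta(M)$ into a standard class with Planck constant $1$, and preserves the constants of the weight. The usual calculus \cite[Ch.~7]{DS} therefore gives $\|\Op(b)\|\le C$ for $b\in S_\delta(1)$. It also shows that the Weyl product $\#_{th}$ maps $S_\delta(M_1)\times S_\delta(M_2)$ to $S_\delta(M_1M_2)$ uniformly in $t\in[0,1]$. From
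\[ b\,\#_h\,c-bc=\frac h{2i}\sum_k\int_0^1\big(\p_{\xi_k}b\,\#_{th}\,\p_{x_k}c-\p_{x_k}b\,\#_{th}\,\p_{\xi_k}c\big)\,dt \]
we obtain, if $\nabla b\in S_\delta(M_1)$ and $\nabla c\in S_\delta(M_2)$,
\[ \Op(b)\Op(c)=\Op(bc)+h\Op(r),\qquad r\in S_\delta(M_1M_2). \tag{2.1} \]
Recall also that $\|\Op(b)\|_\HS^2=(2\pi h)^{-d}\int|b|^2$.

Let $\phi_v(y)=(\pi h)^{-d/4}e^{iy\xi/h-|y-x|^2/2h}$ and $\mathcal Bu(v)=(2\pi h)^{-d/2}(u,\phi_v)$. Then $\mathcal B$ is an isometry into $L^2(\R^{2d})$, and the kernel of the projector $\Pi=\mathcal B\mathcal B^*$ has modulus $(2\pi h)^{-d}e^{-|v-w|^2/4h}$. The anti-Wick quantization is
\[ \Op_h^+(b)=\mathcal B^*b\,\mathcal B=\Op_h(b*G_h),\qquad G_h(v)=(\pi h)^{-d}e^{-|v|^2/h}; \]
see \cite{Fo}. For an orthogonal projector $P$ we call $m(v)=\|P\phi_v\|^2\in[0,1]$ the {\it density} of $P$. Then $(2\pi h)^d\tr P=\int m$, and $(2\pi h)^d\tr(P\Op^+(b))=\int bm$ for integrable $b$.

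If $\chi$ is a cut-off, then $\chi\#_h\chi-\chi^2=O(h^2)$ and $\chi^2*G_h-\chi^2=O(h)$ in the Schwartz space. By \cite[Ch.~9]{DS},
\[ \|\Op(\chi^2)-\Op(\chi)^2\|_{\rm tr}\le Ch^{2-d},\qquad \|\Op^+(\chi^2)-\Op(\chi)^2\|_{\rm tr}\le Ch^{1-d}. \tag{2.2} \]

Finally, let $\kappa$ be an affine map which multiplies the symplectic form by $\gamma>0$. By metaplectic covariance and scaling, a single unitary conjugation gives, for all $b$,
\[ \Op_h(b)\simeq\Op_{h/\gamma}(b\circ\kappa). \tag{2.3} \]
If $\kappa$ is also a Euclidean similarity, the same holds for $\Op^+$, and the density $m$ of a projector becomes $m\circ\kappa$.

\subsection{Passage to a bounded operator}

It suffices to treat $\inf a_0-1\le E\le E_0$. Indeed, (1.5) at the lower endpoint shows that $\cN(A_h,E)=c_E=0$ below it. Put $\lambda_\nu(\xi)=\xi^\nu\jp\xi^{-m_0}$ and
\[ H_h=\sum\lambda_{\bar\nu}(hD)\,a_{\nu,\bar\nu}\,\lambda_\nu(hD)-E\lambda_0(hD)^2,\qquad a=\jp\xi^{-2m_0}(a_0-E). \]
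By ellipticity and (1.1), there is $c_*>0$ such that $a\ge c_*$ outside $\Gamma$. Fix an even real $\varrho\in C_0^\infty(\R^d)$ with integral $1$. Let $a^\e$ be the convolution of $a$, in the variable $x$, with $\e^{-d}\varrho(\cdot/\e)$. The next two lemmas are proved in the Appendix.

\begin{lem}
One has $\cN(A_h,E)=\cN(H_h,0)$. For $h\le\e\le1$,
\[ |\p_\xi^\beta(a-a^\e)|\le C_\beta\e^s,\qquad|\p_x^\alpha\p_\xi^\beta a^\e|\le C_{\alpha\beta}(1+\e^{s-|\alpha|}), \tag{2.4} \]
\[ \|H_h-\Op_h(a^\e)\|\le C(\e^s+h). \tag{2.5} \]
\end{lem}

\subsection{Partitions of unity}

For $\sigma\in\{1,2\}$ put $|v|_\sigma=(|x|^{2/\sigma}+|\xi|^2)^{1/2}$. Then $|v-w|_\sigma$ is a distance.

\begin{lem}
Let $r:\R^{2d}\to\R$ satisfy $\inf r>0$ and $|r(v)-r(w)|\le|v-w|_\sigma/50$. There are points $v_j$ and functions $\chi_j$ with $\sum\chi_j^2=1$ and the following properties, where
\[ r_j=r(v_j),\qquad\kappa_j(x,\xi)=v_j+(r_j^\sigma x,r_j\xi). \]
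The functions $\chi_j\circ\kappa_j$ are cut-offs. The sets $\kappa_j(B_3)$ form a locally finite family with bounded overlap, and $|r-r_j|\le r_j/10$ on $\kappa_j(B_3)$. All bounds depend only on $d$.
\end{lem}

\subsection{The main estimate}

Theorem 1.1 will be deduced from the following result, whose proof occupies Sections 3--5.

\begin{prop}
There is a constant $K$, depending only on $d$, with the following property. Let $h>0$ and let $b\in C^1(\R^{2d})$ be real and bounded, with $|\nabla b(v)-\nabla b(w)|\le|v-w|$ and $\liminf_{|v|\to\infty}b(v)>2Kh$. Then
\[ \vol\{b\le-2Kh\}\le(2\pi h)^d\,\cN(\Op_h^+(b),0)\le\vol\{b<2Kh\}. \]
\end{prop}

\section{Approximation of the spectral projector}

\subsection{A local Weyl formula}

Let $H$ be bounded and self-adjoint. We say that an orthogonal projector $P$ {\it splits} $H$ if it commutes with $H$ and $HP\le0\le H(I-P)$. In that case $I-P$ splits $-H$.

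\begin{prop}
Let $\delta\in\{1/2,1\}$ and let $p$ be real, with $p,\p_{\xi_1}p\in L_\delta(\jp v^2)$. Assume that $\|H-\Op(p)\|\le Ch$ and that $P$ splits $H$. For a cut-off $\chi$ put $T=\Op(\chi)$ and
\[ \mathcal R=\Big|(2\pi h)^d\|PT\|_\HS^2-\int_{p<0}\chi^2\Big|. \]

{\rm (a)} If $|\p_{\xi_1}p|\ge c>0$ on $B_2$, then $\mathcal R\le C'h$.

{\rm (b)} If $|p|\ge c>0$ on $B_1$, then $\mathcal R\le C'h^2$.

\noindent The constant $C'$ depends only on $d,c,C$ and the bounds for $p$ and $\chi$. It does not depend on $\|H\|$.
\end{prop}

The operator $H$ enters the proof only through the following lemma.

\begin{lem}
Let $P$ split $H$. Let $(X_t)_{t\ge0}$ be a $C^1$ family of operators from some Hilbert space to $L^2(\R^d)$, with $X_t\to0$ as $t\to\infty$. Then for $\mu>0$,
\[ \|PX_0\|\le\frac1{|\mu|}\int_0^\infty\|HX_t+\mu\dot X_t\|\,dt. \]
For $\mu<0$ the same bound holds for $\|(I-P)X_0\|$. The operator norm may be replaced throughout by the Hilbert--Schmidt norm.
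\end{lem}
{\bf Proof.} For $\mu>0$ the operator $e^{tH/\mu}P$ is a contraction, and the derivative of $e^{tH/\mu}PX_t$ is $\mu^{-1}e^{tH/\mu}P(HX_t+\mu\dot X_t)$. Integrate over $t\ge0$. For $\mu<0$ use $I-P$ in place of $P$. $\triangle$

\medskip
In Proposition 3.1 the set $\{p=0\}\cap B_1$ is negligible, so $\mathcal R$ does not change when $(p,H,P)$ is replaced by $(-p,-H,I-P)$. We may therefore assume that $\p_{\xi_1}p\ge c$ in (a) and that $p\ge c$ in (b).

\medskip
\noindent{\bf Proof of Proposition 3.1(b).} Take $X_t=\Op(\chi e^{-tp})$ and $\mu=1$. The symbol of $X_t$ is $O(e^{-ct/2})$ in $L_\delta(\jp v^{-N})$ for every $N$. Hence (2.1) gives $\|HX_t+\dot X_t\|_\HS\le Ch^{1-d/2}e^{-ct/2}$, and Lemma 3.2 gives $\|PT\|_\HS^2\le Ch^{2-d}$. $\triangle$

\medskip
The rest of this section proves (a). We write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$. For $d=1$ the space $L^2(\R^{d-1})$ is $\mathbb C$.

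\subsection{The first order model}

\begin{lem}
There are real symbols $q(x,\xi')$ and $g(x,\xi)$ in $L_\delta(1)$ such that $g\ge\min\{c,1\}$ and $p=g\cdot(\xi_1-q)$ on $B_1$.
\end{lem}
{\bf Proof.} We first note a substitution rule. If $f\in S_\delta(1)$ and $k$ is real with $\nabla k\in S_\delta(1)$, then $f(x,k,\xi')\in S_\delta(1)$. This follows from the chain rule: a derivative of $f$ in $\xi_1$ costs $h^{-(1-\delta)}\le h^{-\delta}$, which is allowed for a derivative in any variable. Derivatives of order $n$ of the composite involve only derivatives of order $<n$ of $\nabla k$. The same rule holds for $f\in L_\delta(1)$, with the composite in $L_\delta(1)$.

Take $\Theta\in C_0^\infty(B_2)$ with $0\le\Theta\le1$ and $\Theta=1$ on $B_1$, and set
\[ \tilde p=\xi_1+(\Theta p)(x,0,\xi')+\int_0^{\xi_1}\big(\Theta(\p_{\xi_1}p-1)\big)(x,t,\xi')\,dt. \]
Then $\tilde p=p$ on $B_1$ and $\p_{\xi_1}\tilde p\ge\min\{c,1\}$ everywhere. Both $\tilde p-\xi_1$ and $\p_{\xi_1}\tilde p$ belong to $L_\delta(1)$. The equation $\tilde p(x,q,\xi')=0$ thus has a unique solution $q$, which is smooth and bounded. The identity
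\[ \nabla q=-(\nabla_{x,\xi'}\tilde p/\p_{\xi_1}\tilde p)(x,q,\xi') \]
and the substitution rule give $\nabla q\in S_\delta(1)$, by induction on the number of derivatives. Finally take $g=\int_0^1(\p_{\xi_1}\tilde p)(x,q+t(\xi_1-q),\xi')\,dt$. $\triangle$

\medskip
Put $\ell=\xi_1-q$. Then $\Op(\ell)=hD_1-Q(x_1)$, where $Q(x_1)$ is the Weyl quantization of $q(x_1,\cdot)$ in $L^2(\R^{d-1})$. It is bounded, self-adjoint and norm continuous in $x_1$. Let $U(x_1)$ be the unitary solution of $hD_1U=QU$, $U(0)=I$. For $\mu\in\R$ and $f\in L^2(\R^{d-1})$ define the tempered distribution
\[ (\cE_\mu f)(x_1,\cdot)=(2\pi h)^{-1/2}e^{i\mu x_1/h}U(x_1)f . \]
It satisfies
\[ \Op(\ell)\,\cE_\mu=\mu\,\cE_\mu. \tag{3.1} \]

\begin{lem}
Let $r\in S_\delta(\jp{(x,\xi')}^{-4d})$. Then
\[ \|\Op(r)\cE_\mu\|_\HS\le Ch^{-d/2} \tag{3.2} \]
uniformly in $\mu$. If $X=Y\Op(r)$ with $Y$ bounded, then
\[ \|X\|_\HS^2=\int_\R\|X\cE_\mu\|_\HS^2\,d\mu. \tag{3.3} \]
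\end{lem}
{\bf Proof.} Let $W=\jp x^{2d}\jp{hD'}^{2d}$. The operator $\Op(r)W$ is uniformly bounded by the calculus. Since $U(x_1)$ is unitary,
\[ \|W^{-1}\cE_\mu\|_\HS^2=(2\pi h)^{-d}\int\jp x^{-4d}\jp{\xi'}^{-4d}\,dx\,d\xi'. \]
This proves (3.2). Next,
\[ (X\cE_\mu)^*u=(2\pi h)^{-1/2}\int e^{-i\mu x_1/h}U(x_1)^*(X^*u)(x_1,\cdot)\,dx_1, \]
and the integral converges because $\jp x^{2d}X^*u\in L^2$. Plancherel's theorem gives $\int\|(X\cE_\mu)^*u\|^2d\mu=\|X^*u\|^2$. Summing over an orthonormal basis gives (3.3). $\triangle$

\subsection{Comparison with the model}

\noindent{\bf Proof of Proposition 3.1(a).} We first compute $\|T\cE_\mu\|_\HS$. Write $\chi=\chi^\mu+\psi^\mu\cdot(\ell-\mu)$, where
\[ \chi^\mu=\chi(x,q+\mu,\xi'),\qquad\psi^\mu=\int_0^1(\p_{\xi_1}\chi)(x,q+\mu+t(\ell-\mu),\xi')\,dt. \]
The symbols $\psi^\mu$ are bounded in $L_\delta(1)$ and supported in $|(x,\xi')|\le1$. For $|\mu|\ge1+2\sup_{B_1}|\ell|$ we have $\chi^\mu=0$, and $\psi^\mu=\chi/(\ell-\mu)$ is $O(1/|\mu|)$ in that class. Hence (2.1), (3.1) and (3.2) give
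\[ \|(T-\Op(\chi^\mu))\cE_\mu\|_\HS\le Ch^{1-d/2}\jp\mu^{-1}. \]
The operator $\Op(\chi^\mu)$ acts in $x'$ for each fixed $x_1$. By the unitarity of $U$,
\[ \|\Op(\chi^\mu)\cE_\mu\|_\HS^2=(2\pi h)^{-d}\int(\chi^\mu)^2\,dx\,d\xi', \]
which vanishes for large $|\mu|$. Therefore $(2\pi h)^d\|T\cE_\mu\|_\HS^2=\int(\chi^\mu)^2dx\,d\xi'+O(h\jp\mu^{-2})$. As $p$ and $\ell$ have the same sign on $B_1$, we get
\[ (2\pi h)^d\int_{\mu<0}\|T\cE_\mu\|_\HS^2\,d\mu=\int_{p<0}\chi^2+O(h). \tag{3.4} \]

Now put $\chi_t=\chi e^{-tg}$ and $X_t=\Op(\chi_t)\cE_\mu$. For some $c'>0$, the symbols $\chi_t$ and $\dot\chi_t$ are $O(e^{-c't})$ in every $L_\delta(\jp v^{-N})$. By (3.1),
\[ HX_t+\mu\dot X_t=(H-\Op(p))X_t+\big(\Op(p)\Op(\chi_t)+\Op(\dot\chi_t)\Op(\ell)\big)\cE_\mu. \]
Here $p\chi_t+\dot\chi_t\ell=\chi_t(p-g\ell)=0$. So by (2.1) and (3.2) the right side has Hilbert--Schmidt norm at most $Ch^{1-d/2}e^{-c't}$, uniformly in $\mu$. Set $P_\mu=P$ for $\mu>0$ and $P_\mu=I-P$ for $\mu<0$. Lemma 3.2 and (3.2) yield
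\[ \|P_\mu T\cE_\mu\|_\HS^2\le Ch^{-d}\min\{1,h^2/\mu^2\}. \tag{3.5} \]
By (3.3) and Pythagoras' theorem,
\[ \|PT\|_\HS^2=\int_{\mu<0}\|T\cE_\mu\|_\HS^2\,d\mu+\int_\R\operatorname{sgn}(\mu)\,\|P_\mu T\cE_\mu\|_\HS^2\,d\mu. \]
The last integral is $O(h^{1-d})$ by (3.5), and (3.4) completes the proof. $\triangle$

\section{Local estimates for anti-Wick operators}

\begin{lem}
Let $0<h\le1/d$. Let $b$ be real and bounded, with $1$-Lipschitz gradient, $|b(0)|\le10^4$ and $|\nabla b(0)|\le100$. Let $P$ split $H=\Op^+(b)$ and let $m$ be its density.

{\rm (a)} If $\p_{\xi_1}b(0)\ge4$ and $\chi$ is a cut-off, then $\int\chi^2m\le\int_{b<0}\chi^2+Ch$.

{\rm (b)} If $b\ge h$ on $B_2$, then $\int_{B_1}m\le Ch^{d+1}$.

\noindent The constants depend only on $d$ and the bounds for $\chi$.
\end{lem}
{\bf Proof.} (a) We have $H=\Op(p)$ with $p=b*G_h$. This symbol satisfies $|p-b|\le dh/2$, $|\nabla p-\nabla b|\le\sqrt{dh}\le1$ and $\nabla^2p\in S_{1/2}(1)$. On $B_2$ we have $\p_{\xi_1}b\ge2$, hence $\p_{\xi_1}p\ge1$. Moreover the sets $\{p<0\}$ and $\{b<0\}$ differ in $B_1$ by a set of volume $O(h)$. The claim follows from Proposition 3.1(a) with $\delta=1/2$ and from (2.2).

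(b) For $0<\tau\le1$ put
\[ \theta(v)=\exp\big(-\tau h^{-1/2}\dist(v,B_1)\big),\qquad g=h^{1/2}|\nabla b|+h. \]
Let $D=\Op^+(\theta b)-\Op^+(\theta)H=\mathcal B^*\theta(I-\Pi)b\,\mathcal B$. If $F=\mathcal Bu$, then $\Pi F=F$, so
\[ (Du,u)=([b,\Pi]F,[\theta,\Pi]F). \]
Write $t=h^{-1/2}|v-w|$. We have
\[ |b(v)-b(w)|\le(t+t^2)g(v),\qquad|\theta(v)-\theta(w)|\le\tau te^t\theta(v), \]
and $(\theta g)(v)\le e^{2t}(\theta g)(w)$. The Gaussian decay of the kernel of $\Pi$ absorbs the factors depending on $t$. With $k(v)=h^{-d}e^{-|v|^2/8h}$ we find, pointwise,
\[ |[b,\Pi]F|\,|[\theta,\Pi]F|\le C\tau\Big(k*\big((\theta g)^{1/2}|F|\big)\Big)^2. \]
Young's inequality gives $|(Du,u)|\le C_1\tau\int\theta g|F|^2$. We sum this over an orthonormal basis of the range of $P$. Since $\Op^+(\theta)$ is positive and of trace class, $\tr(\Op^+(\theta)HP)\le0$. Therefore
\[ \int\theta\,(b-C_1\tau g)\,m\le0. \tag{4.1} \]

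Let $v\in B_{3/2}$. Then $t_0=|\nabla b(v)|/204\le1/2$. A step of length $t_0$ against the gradient stays in $B_2$, so $0\le b(v)-t_0|\nabla b(v)|+t_0^2/2$. Hence $|\nabla b(v)|^2\le408\,b(v)$. As $b\ge h$, it follows that $g\le C_2b$ on $B_{3/2}$. Fix $\tau$ with $C_1C_2\tau\le1/2$. Then (4.1) gives
\[ \frac h2\int_{B_1}m\le C\int_{|v|\ge3/2}\theta(v)\jp v^2\,dv\le Ce^{-c/\sqrt h}, \]
which is more than required. $\triangle$

\section{Proof of Proposition 2.3}

Let $K\ge10^4d$ and $\lambda=Kh$. In this section the constants $c,C$ depend on $d$ only, and in particular not on $K$. We prove the following statement for large $K$.

\smallskip
{\it Let $b$ be real and bounded, with $1$-Lipschitz gradient, and let $Z=\{b=\lambda\}$ be compact. Let $P$ split $\Op^+(b)$ and let $m$ be its density. Then $f=m-\mathbf 1_{\{b<2\lambda\}}$ has an integrable positive part, and}
\[ \int f\le0. \tag{5.1} \]

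Applied to the spectral projector on $(-\infty,0)$, this is the upper bound of Proposition 2.3. Applied to $-b$ and $I-P$, whose density is $1-m$, it reads $\int(\mathbf 1_{\{b\le-2\lambda\}}-m)\le0$. This is the lower bound.

If $Z$ is empty, then either $b<\lambda$ everywhere, or $b>\lambda$ everywhere and $P=0$. In both cases $f\le0$. We now assume $Z\ne\emptyset$.

\medskip
\noindent{\bf Step 1: rescaling.} Apply Lemma 2.2 with $\sigma=1$ and
\[ r(v)=\tfrac1{100}\big(|\nabla b(v)|+\dist(v,Z)+\lambda^{1/2}\big). \]
The orthogonal symplectic group acts transitively on spheres. We may thus compose $\kappa_j$ with one of its elements so that $b_j=r_j^{-2}b\circ\kappa_j$ satisfies $\p_{\xi_1}b_j(0)=|\nabla b_j(0)|$. Put
\[ h_j=h/r_j^2\le1/d,\qquad\lambda_j=\lambda/r_j^2=Kh_j\le10^4. \]
Taylor's formula between $v$ and a nearest point of $Z$ gives $|b(v)|\le(100\,r(v))^2$. Hence $b_j$ and $h_j$ satisfy the general assumptions of Lemma 4.1. By (2.3), that lemma applies to the density $m\circ\kappa_j$.

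Let $J_0$ be the finite set of $j$ with $\dist(v_j,Z)<2r_j$. The other indices form two sets $J_\pm$, according to the sign of $b-\lambda$ on $B(v_j,2r_j)$. Set
\[ \Sigma=\sum_{j\in J_0}h_jr_j^{2d}. \]
Since $r_j^2\ge h$, each term of $\Sigma$ is at least $h^d$.

\medskip
\noindent{\bf Step 2: balls near $Z$.} Let $j\in J_0$. We claim that
\[ \int\chi_j^2m\le\int_{b<0}\chi_j^2+Ch_jr_j^{2d}. \tag{5.2} \]
If $|\nabla b_j(0)|\ge4$, this is Lemma 4.1(a). Otherwise the definition of $r_j$ gives $\lambda_j\ge94^2$. On $B_3$ we have $|\nabla b_j|\le7$, and $b_j$ takes the value $\lambda_j$ in $B_2$. Thus
\[ |b_j-\lambda_j|\le35<\lambda_j/2\quad\hbox{on }B_3. \tag{5.3} \]
In particular $b_j\ge h_j$ there, and (5.2) follows from Lemma 4.1(b).

\medskip
\noindent{\bf Step 3: the other balls.} For $k\in J_-$ we have $f\le0$ on $\supp\chi_k$. For $k\in J_+$, Lemma 4.1(b) gives $\int\chi_k^2m\le Ch^dh_k$.

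Given $k\in J_+$, take a point $z\in Z$ nearest to $v_k$, and an index $j=j(k)$ with $z\in B(v_j,r_j)$. Then $j\in J_0$. Moreover $|v_k-z|\le100r_k$, so $r(z)\le3r_k$, $r_j\le4r_k$ and $|v_k-v_j|\le104r_k$. By bounded overlap, for given $j$ and $R$ at most $C$ indices $k$ satisfy $j(k)=j$ and $R\le r_k<2R$. Summing over $R=2^nh^{1/2}$, $n\ge0$, gives $\sum_{j(k)=j}h_k\le C$. Therefore
\[ \sum_{k\in J_+}\int\chi_k^2m\le Ch^d\,\#J_0\le C\Sigma. \]
It follows that the positive part of $f$ is integrable. With (5.2) we obtain
\[ \int f\le C\Sigma-\int_{0\le b<2\lambda}\ \sum_{j\in J_0}\chi_j^2. \tag{5.4} \]

\medskip
\noindent{\bf Step 4: the volume gained.} For $j\in J_0$ choose $z_j\in Z\cap B(v_j,2r_j)$ and put
\[ \Omega_j=B(z_j,r_j/2)\cap\{0<b<2\lambda\}\subset\kappa_j(B_3). \]
If $\chi_k(v)\ne0$ for some $v\in\Omega_j$, then $r_j<2r_k$. Hence $\dist(v_k,Z)<r_k+r_j/2<2r_k$, so $k\in J_0$. Thus $\sum_{k\in J_0}\chi_k^2=1$ on $\Omega_j$. We claim that
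\[ \vol\Omega_j\ge c\lambda_jr_j^{2d}=cKh_jr_j^{2d}. \tag{5.5} \]
If (5.3) holds, then $\Omega_j$ is the whole ball, and (5.5) follows from $\lambda_j\le10^4$. Otherwise $\p_{\xi_1}b_j\ge1$ and $|\nabla b_j|\le103$ on $B_3$. Consider a line in the direction $\xi_1$ passing within $10^{-3}$ of $\kappa_j^{-1}(z_j)$. It meets $\{b_j=\lambda_j\}$ within distance $1/4$ of that point. On the adjacent segment of length $10^{-5}\lambda_j\le1/10$ we have $|b_j-\lambda_j|<\lambda_j$. Fubini's theorem gives (5.5).

The sets $\Omega_j$ have bounded overlap, so (5.4) and (5.5) give $\int f\le(C-cK)\Sigma$. This proves (5.1) once $K\ge C/c$. $\triangle$

\section{End of the proofs of Theorems 1.1 and 1.2}

\noindent{\bf Proof of Theorem 1.1.} Let $\e=h^{2/(2+s)}$, so that $\eta=\e^s\ge h$ and $h=\e\eta^{1/2}$. Put $b(y,\xi)=a^\e(hy/\eta,\xi)$. By (2.3), $\Op_h(a^\e)\simeq\Op_\eta(b)$. By (2.4),
\[ |\p_y^\alpha\p_\xi^\beta b|\le C_{\alpha\beta}(1+\eta^{1-|\alpha|/2}). \]
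Hence $\nabla^2b\in S_{1/2}(1)$, with $\eta$ as the semiclassical parameter. Since $G_\eta$ is even, Taylor's formula gives $b*G_\eta-b\in\eta S_{1/2}(1)$. Together with (2.5), this shows that a unitary conjugate of $H_h$ lies between $\Op_\eta^+(b-C_1\eta)$ and $\Op_\eta^+(b+C_1\eta)$.

Choose $C_2\ge1$, independent of $h$ and $E$, bounding the Hessian of $b$. Since $a\ge c_*$ outside $\Gamma$, Proposition 2.3 applies for small $h$ to $(b\pm C_1\eta)/C_2$, with the parameter $\eta$. We use the min-max principle and return to the variable $x=hy/\eta$. As $|a-a^\e|\le C\eta$, we find
\[ \vol\{a<-C_3\eta\}\le(2\pi h)^d\cN(H_h,0)\le\vol\{a<C_3\eta\}. \]
For small $h$ both sets lie in $\Gamma$, where $1\le\jp\xi^{2m_0}\le C$. This gives (1.5). $\triangle$

\bigskip
\noindent{\bf Proof of (1.7).} Now $s=1$. Let $P$ be the spectral projector of $H_h$ on $(-\infty,0)$. Theorem 1.1 gives $\tr P\le Ch^{-d}$. Put
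\[ \rho=(|a|+|\nabla_\xi a|^2)^{1/2},\qquad w=\frac{h^2}{h^2+a^2\rho^2},\qquad r=\e_0\rho+h^{1/3}. \]
We have $|\nabla_x\rho^2|\le C$ and $|\nabla_\xi\rho^2|\le C\rho$ almost everywhere, so $\rho$ is Lipschitz for $|\cdot|_2$. For small $\e_0$ and $h$ we have $r\le1$, and Lemma 2.2 applies with $\sigma=2$. Let $J$ be the finite set of $j$ for which $\supp\chi_j$ meets $\Gamma$.

The function $\varphi=\sum_{j\notin J}\chi_j^2$ is supported in $\{a\ge c_*\}$, where $r\ge\e_0c_*^{1/2}$. Its derivatives are therefore bounded. Apply Lemma 3.2 in the operator norm, with $\mu=1$ and $X_t=\Op(\varphi\exp(-ta^\e))$, $\e=h$. By (2.1) and (2.5) it gives $\|P\Op(\varphi)\|\le Ch$. Hence $\tr(P\Op(\varphi))=O(h^{1-d})$ and
\[ (2\pi h)^d\tr P-c_E=O(h)+\sum_{j\in J}R_j,\qquad R_j=(2\pi h)^d\tr(P\Op(\chi_j^2))-\int_{a<0}\chi_j^2. \tag{6.1} \]
We shall prove that
\[ |R_j|\le C\int_{\kappa_j(B_2)}w. \tag{6.2} \]

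Set
\[ h_j=h/r_j^3\le1,\quad\e_j=h/r_j,\quad f_j=r_j^{-2}a\circ\kappa_j,\quad p_j=r_j^{-2}a^{\e_j}\circ\kappa_j. \]
By (2.3) and (2.5), a unitary conjugate of $r_j^{-2}H_h$ is within $Ch_j$ of $\Op_{h_j}(p_j)$. There is $C_1\ge2$, independent of $\e_0$, such that almost everywhere
\[ |\nabla_xf_j|+|\nabla\nabla_\xi f_j|\le C_1,\qquad|f_j-p_j|+|\nabla_\xi(f_j-p_j)|\le C_1h_j. \tag{6.3} \]
Also $|f_j(0)|+|\nabla_\xi f_j(0)|^2=\rho(v_j)^2/r_j^2\le\e_0^{-2}$. By (2.4), $\p_x^\alpha\p_\xi^\beta p_j=O(h_j^{1-|\alpha|})$ for $|\alpha|\ge1$, and $\p_\xi^\beta p_j=O(1)$ for $|\beta|\ge2$. Thus $p_j$ and $\nabla_\xi p_j$ belong to $L_1(\jp v^2)$, with the parameter $h_j$. On $B_2$ we have $|f_j|\le C$ and $\rho\circ\kappa_j\le Cr_j$, so
\[ w\circ\kappa_j\ge c\,\frac{h_j^2}{h_j^2+f_j^2}\ge c'h_j^2\quad\hbox{on }B_2. \tag{6.4} \]

If $h_j\ge1/(4C_1)$, then (6.2) follows from (6.4) and the bound $|R_j|\le Cr_j^{2d}$, which is a consequence of (2.2).

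Let $h_j<1/(4C_1)$. Then $h^{1/3}\le r_j/2$, so $|f_j(0)|+|\nabla_\xi f_j(0)|^2\ge(2\e_0)^{-2}$. If $|\p_{\xi_k}f_j(0)|\ge2C_1+1$ for some $k$, then (6.3) gives
\[ |\p_{\xi_k}f_j|\ge1,\qquad|\p_{\xi_k}p_j|\ge3/4\quad\hbox{on }B_2. \tag{6.5} \]
If there is no such $k$, then (6.3) gives $|f_j|\ge1$ on $B_2$, provided $\e_0$ was fixed small enough in terms of $C_1$ and $d$. We distinguish two cases.

Suppose that $f_j$ vanishes somewhere in $B_{3/2}$. Then (6.5) holds, and we may take $k=1$. The sets $\{f_j<0\}$ and $\{p_j<0\}$ differ in $B_1$ by a volume $O(h_j)$. Proposition 3.1(a) with $\delta=1$ and (2.2) give $|R_j|\le Ch_jr_j^{2d}$. Following lines in the direction $\xi_1$, as in the proof of (5.5), we find $\vol(B_2\cap\{|f_j|\le h_j\})\ge ch_j$. So (6.2) follows from the first inequality of (6.4).

Suppose that $f_j$ has no zero in $B_{3/2}$. Under either alternative above, $|f_j|\ge1/2$ on $B_1$. There $p_j$ has the sign of $f_j$, and $|p_j|\ge1/4$. Proposition 3.1(b) and (2.2) give $|R_j|\le Ch_j^2r_j^{2d}$, and (6.2) follows from (6.4).

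The sets $\kappa_j(B_2)$, $j\in J$, have bounded overlap and lie in a fixed compact set. Outside $\Gamma$ we have $w\le Ch^2$. On $\Gamma$ we have $|a_0-E|\le C|a|$ and $|a_0-E|+|\nabla_\xi a_0|^2\le C\rho^2$. Hence (6.1) and (6.2) imply (1.7). $\triangle$

\bigskip
\noindent{\bf Proof of Theorem 1.2(a), (b).} In case (a), $|a_0-E|+|\nabla_\xi a_0|^2\ge c$ on $\Gamma$, and $\vol(\Gamma\cap\{|a_0-E|\le t\})\le Ct$ by Fubini's theorem. The integral in (1.7) is therefore $O(h)$.

In case (b), for each $x$ a uniformly invertible affine change $\xi\mapsto\zeta$ gives $a_0-E=|\zeta|^2+V(x)$ and $|\nabla_\xi a_0|\ge c|\zeta|$. Put $t=|\zeta|$ and $k=\max\{-V,0\}^{1/2}$. If $V\ge0$ or $t\le k/2$, then $t|t^2+V|\ge t^3$. Otherwise $3t|t^2-k^2|\ge|t-k|(t+k)^2\ge|t^3-k^3|$. On $\Gamma$ we have $t^{d-1}\le Ct^2$, because $d\ge3$. So the $\xi$-integral in (1.7) is at most
\[ C\int_0^\infty\Big(\frac{h^2}{h^2+t^6}+\frac{h^2}{h^2+(t^3-k^3)^2}\Big)t^2\,dt\le C'h, \]
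and $x$ ranges over a bounded set. $\triangle$

\medskip
{\it Remark.} Let $d\ge3$, and let $V\in L^1_{\rm loc}$ be Lipschitz near a compact set outside which $V\ge E_1$. Choose $V'\in\Lip^1$ equal to $V$ near this set, with $V'\ge E_1$ outside it. By the IMS localization formula, the counting function of either of $-h^2\Delta+V$ and $-h^2\Delta+V'$ at $E$ is at most that of the other at $E+Ch^2$. As $c_E$ is Lipschitz in $E$, formula (1.2) holds for $-h^2\Delta+V$ too.

\section{Proof of Theorem 1.3}

We treat both parts together. In (a) let $L=-h^2\Delta-1$ and $\vartheta=1/2$. In (b) let $L=hD$ and $\vartheta=d/2$. Start from $A_h^{(0)}=L^*L+V_0$, where $V_0\ge0$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. We shall add a sequence of perturbations, each of which creates classically allowed volume but leaves $L^*L$ non-negative at one value of $h$.

Take disjoint open balls $O_n\subset\{|x|<1\}$, $n\ge1$. Choose $\zeta_n,\chi_n,\psi_n\in C_0^\infty(O_n)$ with values in $[0,1]$ such that $\zeta_n=1$ on some ball, $\chi_n=1$ near $\supp\zeta_n$, $\psi_n=1$ on $\supp\chi_n$, and $\tilde\chi_n=(1-\chi_n^2)^{1/2}$ is smooth. For $h_n,\tau_n\in(0,1]$ to be chosen, put
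\[ \e_n=h_n^{2/(2+s)},\qquad\eta_n=\e_n^s,\qquad g_n(x)=\tau_n\eta_n^{1/2}\zeta_n(x)\sin(x_1/\e_n), \]
and define
\[ W_n=g_n^2+h_n(\nabla g_n\cdot hD+hD\cdot\nabla g_n)\ \hbox{ in (a)},\qquad W_n=g_n^2+h_n\p_{x_1}g_n\ \hbox{ in (b)}. \]
For $h=h_n$, the operator $L^*L+W_n$ equals $(L-ig_n)(L+ig_n)$ in (a), and $(hD_1-ig_n)(hD_1+ig_n)+|hD'|^2$ in (b). Hence
\[ L^*L+W_n\ge0\quad\hbox{for }h=h_n. \tag{7.1} \]
Let $A_h^{(n)}=A_h^{(0)}+\sum_{k\le n}(W_k+h_k\psi_k)$, with symbol $a_0^{(n)}$. Let $A_h$ be given by the full sum.

Since $h_n\eta_n^{1/2}=\e_n\eta_n$, each coefficient of $W_n$ has the form $\tau_n\e_n^sF(x,x_1/\e_n)$, where the derivatives of $F$ are bounded in terms of $\zeta_n$. We can thus fix $\tau_n$, independently of $h_n$, so that these coefficients have $\Lip^s$ norm at most $\e_02^{-n}$. Here $\e_0$ is a small constant depending on $d$. The numbers $h_n$ are chosen inductively, decreasing to $0$. We require that $h_n\psi_n$ has $\Lip^s$ norm at most $\e_02^{-n}$, and for $n\ge2$ that the coefficients of $W_n+h_n\psi_n$ are bounded by $2^{-n}h_{n-1}^2$. Further smallness conditions appear below. The constants $C_n,\gamma_n$ will not depend on $h_k$ for $k\ge n$.

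The coefficients of $A_h$ belong to $\Lip^s$. In (a) we have $a_0\ge1/5$ when $|\xi|\le2/3$ or $|x|\ge2$. For $|\xi|\ge2/3$ the second radial derivative of $a_0$ in $\xi$ is $12|\xi|^2-4\ge1$. This gives (1.8), for $a_0$ and for each $a_0^{(n)}$. In (b) the same volumes are $O(t)$, because $d\ge2$.

\medskip
\noindent{\bf The classical count.} Consider the part of the interior of $\{\zeta_n=1\}$ where $\cos(x_1/\e_n)\le-3/4$. In (a), restrict also to $\xi_1\ge1/2$. There the symbol of $W_n+h_n\psi_n$ is at most
\[ \tfrac7{16}\tau_n\eta_n-\tfrac34\tau_n\eta_n+h_n\le-\tfrac14\tau_n\eta_n \]
for small $h_n$, since $s<2$. The perturbations have disjoint supports and $a_0^{(0)}\ge0$. So for some $\gamma_n>0$ and all small $h_n$,
\[ \vol\{a_0<0\}\ge\vol\{a_0^{(n-1)}<0\}+\gamma_n\eta_n^\vartheta. \tag{7.2} \]

\noindent{\bf The quantum count.} Let $h=h_n$, and let $u\ne0$ belong to the negative spectral subspace of $A_h$. Then $\|Lu\|+\|hDu\|\le C\|u\|$. Because $\chi_n\nabla\chi_n+\tilde\chi_n\nabla\tilde\chi_n=0$, the operator $\chi_n[L,\chi_n]+\tilde\chi_n[L,\tilde\chi_n]$ has norm at most $C_nh^2$. For the same reason the terms $W_k$ produce no localization error. Hence
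\[ A_h[\chi_nu]+A_h[\tilde\chi_nu]\le A_h[u]+C_nh^2\|u\|^2. \]
By (7.1), $A_h[\chi_nu]\ge h\|\chi_nu\|^2$. By the choice of $h_k$ for $k>n$, we have $A_h[\tilde\chi_nu]\ge A_h^{(n-1)}[\tilde\chi_nu]-C_nh^2\|u\|^2$. If $2C_nh<1$, these inequalities give
\[ A_h^{(n-1)}[\tilde\chi_nu]<h\|\tilde\chi_nu\|^2. \]
In particular $u\mapsto\tilde\chi_nu$ is injective on this subspace, and $\cN(A_h,0)\le\cN(A_h^{(n-1)},h)$. The operator $A_h^{(n-1)}$ has smooth coefficients. Theorem 1.1 with $s=2$ and the volume bounds above give
\[ (2\pi h_n)^d\cN(A_{h_n},0)\le\vol\{a_0^{(n-1)}<0\}+C_nh_n^{\min\{\vartheta,1\}}. \tag{7.3} \]

The assumptions on $s$ mean exactly that $h^{\min\{\vartheta,1\}}=o(\eta^\vartheta)$. We can therefore take $h_n$ so small that the last term of (7.3) is at most $\gamma_n\eta_n^\vartheta/2$ and that $\omega(h_n)\le\gamma_n/2$. Subtracting (7.3) from (7.2) proves the theorem. $\triangle$

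\section{Appendix}

{\bf Proof of Lemma 2.1.} The operator $\lambda_0(hD)$ is an isomorphism from $L^2$ onto $H^{m_0}$, and $(H_hu,u)=(A_h-E)[\lambda_0(hD)u]$. So the two forms are negative definite on subspaces of the same maximal dimension. This is the first assertion.

Let $f\in\Lip^s$, and let $T_x$ be its Taylor polynomial at $x$, of degree $0$ if $s\le1$ and of degree $1$ otherwise. Then $|f(y)-T_x(y)|\le C|y-x|^s$, and regularization leaves $T_x$ unchanged. Hence $|\p^\alpha f^\e(x)-(\p^\alpha T_x)(x)|\le C_\alpha\e^{s-|\alpha|}$. All derivatives of the $\lambda_\nu$ are bounded, so (2.4) follows.

Replacing the coefficients of $H_h$ by their regularizations costs $O(\e^s)$ in norm. For $\e\ge h$ we have $\nabla f^\e\in(1+\e^{s-1})S_1(1)$. Two applications of (2.1) give
\[ \|\lambda_{\bar\nu}(hD)f^\e\lambda_\nu(hD)-\Op(\lambda_{\bar\nu}f^\e\lambda_\nu)\|\le Ch(1+\e^{s-1})\le C(h+\e^s), \]
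and (2.5) follows. $\triangle$

\bigskip
\noindent{\bf Proof of Lemma 2.2.} Choose a maximal family $(v_j)$ with $|v_j-v_k|_\sigma\ge\frac12\min\{r_j,r_k\}$ for $j\ne k$. By maximality, the sets $\{|v-v_j|_\sigma<r_j/2\}$ cover $\R^{2d}$. We have $\{|v|_\sigma<1\}\subset B_1$ and $B_3\subset\{|v|_\sigma<4\}$. Thus $|r-r_j|\le4r_j/50$ on $\kappa_j(B_3)$.

The centres $v_j$ with $v\in\kappa_j(B_3)$ lie within distance $5r(v)$ of $v$, and their mutual distances are at least $r(v)/3$. Comparing volumes bounds their number in terms of $d$. Local finiteness follows in the same way.

Take $\theta\in C_0^\infty(\{|v|_\sigma<1\})$ with $\theta\ge0$ and $\theta=1$ for $|v|_\sigma\le1/2$. Put $\theta_j=\theta\circ\kappa_j^{-1}$ and $\chi_j=\theta_j(\sum_k\theta_k^2)^{-1/2}$. Overlapping supports have comparable radii, so the derivatives of $\chi_j\circ\kappa_j$ are bounded in terms of $d$. $\triangle$

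\begin{thebibliography}{99}\small
\bibitem{BI} M. Bronstein, V. Ivrii, Sharp spectral asymptotics for operators with irregular coefficients I. Pushing the limits, Comm. Partial Differential Equations 28 (2003).
\bibitem{BPU} R. Brummelhuis, T. Paul, A. Uribe, Spectral estimates around a critical level, Duke Math. J. 78 (1995).
\bibitem{Ca} B. Camus, Spectral estimates for degenerate critical levels, arXiv:math/0503719.
\bibitem{CL} E. C\'ardenas, L. Lafleche, Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials, arXiv:2501.01381.
\bibitem{DK} C. Davis, W. M. Kahan, The rotation of eigenvectors by a perturbation III, SIAM J. Numer. Anal. 7 (1970).
\bibitem{DS} M. Dimassi, J. Sj\"ostrand, Spectral Asymptotics in the Semi-Classical Limit, Cambridge University Press, 1999.
\bibitem{Fo} G. B. Folland, Harmonic Analysis in Phase Space, Princeton University Press, 1989.
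\bibitem{FM} S. Fournais, S. Mikkelsen, An optimal semiclassical bound on commutators of spectral projections with position and momentum operators, Lett. Math. Phys. 110 (2020).
\bibitem{HR} B. Helffer, D. Robert, Calcul fonctionnel par la transformation de Mellin et op\'erateurs admissibles, J. Funct. Anal. 53 (1983).
\bibitem{Ho} L. H\"ormander, On the asymptotic distribution of the eigenvalues of pseudodifferential operators in $\R^n$, Ark. Mat. 17 (1979).
\bibitem{I1} V. Ivrii, Microlocal Analysis and Precise Spectral Asymptotics, Springer, 1998.
\bibitem{I2} V. Ivrii, Sharp spectral asymptotics for operators with irregular coefficients II, Comm. Partial Differential Equations 28 (2003).
\bibitem{KTZ} H. Koch, D. Tataru, M. Zworski, Semiclassical $L^p$ estimates, Ann. Henri Poincar\'e 8 (2007).
\bibitem{M1} S. Mikkelsen, Optimal semiclassical spectral asymptotics for differential operators with non-smooth coefficients, arXiv:2209.06371.
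\bibitem{M2} S. Mikkelsen, Sharp semiclassical spectral asymptotics for Schr\"odinger operators with non-smooth potentials, arXiv:2309.12015.
\bibitem{Sm} H. F. Smith, Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics, Math. Res. Lett. 13 (2006).
\bibitem{TS} V. N. Tulovskii, M. A. Shubin, On the asymptotic distribution of eigenvalues of pseudodifferential operators in $\R^n$, Mat. Sb. 92 (1973).
\bibitem{Z1} L. Zielinski, Sharp semiclassical estimates for the number of eigenvalues below a degenerate critical level, Asymptot. Anal. 53 (2007), 97--123; arXiv:math/0702665.
\bibitem{Z2} L. Zielinski, Sharp semiclassical estimates for the number of eigenvalues below a totally degenerate critical level, J. Funct. Anal. 248 (2007).
\end{thebibliography}

\end{document}
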